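\documentclass[twoside,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[margin=0.8in]{geometry}
\usepackage{sectsty}
\sectionfont{\centering}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\uE}{\underline{\mathcal{E}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fX}{\mathfrak{X}}
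\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\uT}{\underline{T}}
\newcommand{\ov}{\overline}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Crys}{Crys}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{parag}[subsection]{}
\numberwithin{equation}{subsection}

\title{The Indexed Logarithmic Cartier Transform via Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a log smooth morphism of Cartier type in characteristic $p$, Fersi constructed a Cartier transform between indexed crystals on two logarithmic Oyama topoi, and showed that it is an equivalence by comparing it with a splitting of an Azumaya algebra of differential operators. We give a short direct proof of this theorem under the same hypotheses. In logarithmic coordinates, crystals on the two topoi are equivariant modules for $\Ga^d$ and for $\mu_p^d\times\Ga^d$. An action of $\mu_p^d$ is a grading, and Lorenzon's indexed algebra has an invertible section of every weight. The transform is therefore inverted by taking the part of weight zero.
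\end{abstract}

\tableofcontents

\section{Introduction}

\begin{parag}
The Cartier transform of Ogus and Vologodsky \cite{OV} relates Higgs fields to integrable connections in characteristic $p$. Oyama \cite{Oyama} described it as a pullback of crystals between two sites, and Xu \cite{Xu} lifted this description modulo $p^n$. Fersi \cite{F1,F2,F3} carried Oyama's construction over to log smooth schemes. There the relative Frobenius $X\to X'$ can fail to be flat, and one replaces $\cO_{X'}\to\cO_X$ by the inclusion of Lorenzon's indexed algebras $\cB_{X/S}\subset\cA_X$ \cite{Lor}. These algebras give rise to crystals $\fB_X$ and $\fA_X$ on the logarithmic Oyama sites $\cE(X'/\fS)$ and $\uE(X/\fS)$. The purpose of this article is to give a simpler proof of the main theorem of \cite{F3}, numbered 1.12 and 7.40 there.
\end{parag}

\begin{theorem}[\ref{main}]\label{intromain}
Let $k$ be a perfect field of characteristic $p>0$. Let $\fS$ be an fs logarithmic $p$-adic formal scheme with special fiber $S$, and suppose that $\fS$ is log flat and locally of finite type over $\Spf W(k)$. For every log smooth morphism $X\to S$ of fs logarithmic schemes of Cartier type, the indexed Cartier transform
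$$
C^{-1}:\begin{Bmatrix}\text{Crystals of indexed}\\ \fB_X\text{-modules on }\cE(X'/\fS)\end{Bmatrix}\longrightarrow
\begin{Bmatrix}\text{Crystals of indexed}\\ \fA_X\text{-modules on }\uE(X/\fS)\end{Bmatrix}
$$
is an equivalence of categories.
\end{theorem}

No lifting of $X$ or of its Frobenius is assumed, the crystals need not be quasi-coherent, and $p=2$ is allowed.

\begin{parag}
The proof in \cite{F3} first translates crystals into modules stratified with respect to dilatations of the diagonal, and then into modules over algebras of differential operators with divided powers. Both steps rest on \cite{F1,F2}. It then compares $C^{-1}$ with the Morita equivalence that comes from the Azumaya property and the splitting module of Schepler and Ohkawa \cite{Schepler,Ohkawa}.

More recently, Fersi \cite{F4} dispensed with the Azumaya property for a related transform, which is local, holds modulo $p^n$, and concerns quasi-nilpotent connections in the presence of a Frobenius lifting. That argument is the closest one to ours. It uses the local freeness of $\cA$ over $\cB$, an identification of $\cA\circledast_\cB\cA$, stratifications on PD envelopes, and a theory of faithfully flat descent for indexed algebras. There are also approaches to logarithmic Cartier theory through de Rham stacks, due to Barz \cite{Barz} and Terentiuk \cite{Ter}, which lead to parabolic sheaves in place of indexed ones.
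\end{parag}

\begin{parag}
Our argument runs as follows. The question is local, so we choose logarithmic coordinates $m_1,\dots,m_d$ on $X$ and liftings of $X$ and $X'$. A morphism from an object of either site to the corresponding lifting is just a lifting of the coordinates. On $\cE(X'/\fS)$, two liftings of a coordinate differ by a unit $1+pt$. On $\uE(X/\fS)$, they differ by a unit $z$ with $z^p=1+pt$. Modulo $p$ the parameters $z$ and $t$ become independent, and the two groups of units reduce to
$$
G'=\Ga^d\qquad\text{and}\qquad G=\mu_p^d\times\Ga^d .
$$
Crystals are equivariant modules for these groups (\ref{equivariant}). The Frobenius lifting that raises the coordinates to the $p$th power induces the projection $G\to G'$.

It remains to understand the factor $\mu_p^d$, whose action is a grading by $\Fp^d$. The part of weight zero of $\cA_X$ is $\cB_{X/S}$, and the sections $e_{m_1}^{w_1}\cdots e_{m_d}^{w_d}$ are invertible and have all possible weights (\ref{weights}). So a graded $\cA_X$-module is induced from its part of weight zero, and this proves the theorem.

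The proof uses no algebra of differential operators, no PD envelope, no Morita theory and no flat descent. Lorenzon's freeness theorem is not an input either: it follows at once from the grading. From \cite{F2,F3} we take only definitions, and the results that we quote are the general facts listed in \ref{facts}. The comparison with Ohkawa's functor, through which \cite{F3} reaches Theorem \ref{intromain}, is not needed and is not reproved here.
\end{parag}

\begin{parag}
Several ingredients are borrowed. Describing a crystal by its value on a lifting is the usual method, applied to these sites in \cite{Oyama,Xu,F2}, and the final gluing step is as in \cite{F3}. The monomials in the $e_{m_i}$ form Lorenzon's basis \cite{Lor}. The group $\mu_p^d$ is visible in the chart of $X\times_{X'}X$ computed in (\cite{F4} 3.1). Recovering a graded module from its neutral component is the easiest case of Dade's theorem on strongly graded rings \cite{Dade}. Our two formal groups are Néron blow-ups of a torus, in the sense of \cite{WW}. The splitting of $G$ is analogous to the splitting of $\mathbb{G}_m^\sharp$ into $\mu_p\times\Ga^\sharp$ in characteristic $p$, used by Drinfeld and by Bhatt and Lurie (\cite{BL} 3.5). What we add is the description of Oyama crystals by $G$ and $G'$, which reduces the theorem to a statement about gradings.
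\end{parag}

\section{Notations and conventions}

\begin{parag}
We fix $\fS$ and $X\to S$ as in Theorem \ref{intromain}. The log structure of $\Spf W(k)$ is trivial. Log structures are taken on the étale site and written multiplicatively, so that $\cO^*\subset\cM$, while $\ov\cM=\cM/\cO^*$ is written additively. An étale scheme over a logarithmic scheme carries the induced log structure.

We regard a logarithmic $p$-adic formal scheme $\fT$ as the system of its reductions $\fT_n$ modulo $p^n$, and we write $T=\fT_1$. Morphisms and sections are compatible systems modulo $p^n$. Logarithmic schemes of characteristic $p$ are a special case. A \emph{nil-immersion} is a strict closed immersion defined by a nil ideal.
\end{parag}

\begin{parag}\label{facts}
We use the following standard results, in which all log structures are fine.
\begin{enumerate}
\item A universal homeomorphism induces an equivalence of small étale sites, and a thickening of an affine scheme is affine (\cite{SP} 04DZ and 06AD).
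\item A log étale morphism $Y\to Y_0$, with $p$ nilpotent on $Y_0$, has étale locally a chart $P\to Q$ such that $P^\gp\to Q^\gp$ has finite kernel and cokernel of order prime to $p$, and $Y\to Y_0\times_{\Spec\Z[P]}\Spec\Z[Q]$ is strict and étale (\cite{Kato} 3.5).
\item The module $\omega^1$ of logarithmic differentials of a log smooth morphism is locally free of finite rank. A morphism between log smooth schemes over a common base is log étale if it induces an isomorphism on $\omega^1$ (\cite{Kato} 3.10 and 3.12).
\item An affine log smooth scheme has a log smooth lifting along any strict nilpotent thickening of the base (\cite{Kato} 3.14).
\item Log smooth morphisms and strict flat morphisms are log flat, and log flatness is stable under composition. A log flat scheme over a base with trivial log structure is flat (\cite{Olsson} \S4, \cite{Ogus} IV \S4).
\end{enumerate}
\end{parag}

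\begin{parag}
Let $X'=X\times_{S,F_S}S$, with projection $\pi:X'\to X$, and let $F:X\to X'$ be the relative Frobenius. Being of Cartier type means that $X\to S$ is integral and $F$ is exact. By the first condition, the underlying scheme of $X'$ is the usual fiber product, so $\pi$ is affine and $F$ is a universal homeomorphism. By the second, $X'$ is fs. We identify étale sites along $F$ and along nil-immersions.
\end{parag}

\begin{lemma}\label{nil}
Let $Z\to T$ be a nil-immersion of fine logarithmic schemes on which $p$ is nilpotent.
\begin{enumerate}
\item If $Z$ is affine, every global section of $\cM_Z^\gp$ (resp. $\cM_Z$) lifts to $\cM_T^\gp$ (resp. $\cM_T$).
\item If $T$ lies over $Y_0$ and $Y\to Y_0$ is log étale, with $p$ nilpotent on $Y_0$, then every $Y_0$-morphism $Z\to Y$ extends uniquely to a $Y_0$-morphism $T\to Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\ov\cM_T=\ov\cM_Z$, a section of $\cM_T^\gp$ belongs to $\cM_T$ as soon as its restriction belongs to $\cM_Z$.

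(1) Let $m\in\Gamma(Z,\cM_Z^\gp)$. The sections of $\cM_T^\gp$ having the same class as $m$ in $\ov\cM_T^\gp$ form an $\cO_T^*$-torsor, so they are the generators of an invertible module $L$. The generator $m$ of $L_{|Z}$ extends to a section of $L$ because $T$ is affine, and this section generates $L$.

(2) The assertion is étale local on $T$. By \ref{facts} (1) and (2), we may suppose that $T$ is affine and that $Y=Y_0\times_{\Spec\Z[P]}\Spec\Z[Q]$. We must lift a homomorphism $Q^\gp\to\Gamma(Z,\cM_Z^\gp)$ to $\Gamma(T,\cM_T^\gp)$, the lifting being prescribed on $P^\gp$. By (1), this amounts to splitting an extension of $Q^\gp$ by $K=1+\Gamma(T,J)$, where $J$ is the ideal of $Z$, compatibly with a given splitting over $P^\gp$. Every element of $K$ has $p$-power order. Hence $\Ext^i(Q^\gp,K)\to\Ext^i(P^\gp,K)$ is bijective for $i=0,1$, and there is exactly one such splitting.
\end{proof}

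\section{Indexed objects and Oyama topoi}

This section recalls the definitions of \cite{Lor,F2,F3}.

\begin{parag}\label{indexed}
Let $\cI$ be a sheaf of abelian groups on a ringed site with ring $\cO$. An \emph{indexed sheaf} is an abelian sheaf $E$ on the site of pairs $(V,s)$ with $s\in\cI(V)$. Elements of $E(V,s)$ are said to have index $s$. An \emph{indexed algebra} is an indexed sheaf $R$ of $\cO$-modules with bilinear products $R(V,s)\times R(V,s')\to R(V,s+s')$ that are compatible with restriction, associative, commutative and unital. Indexed $R$-modules are defined likewise, and their morphisms are $R$-linear and preserve indices.

The tensor product $E\circledast_RE'$ is the sheaf associated with
$$
(V,s)\longmapsto\Big(\bigoplus_{s'+s''=s}E(V,s')\otimes E'(V,s'')\Big)\Big/(ax\otimes y-x\otimes ay),
$$
where $a$ runs through the sections of $R$. It commutes with localization, with direct sums and with extension of the ring $\cO$.
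\end{parag}

\begin{parag}
Let $T$ be a fine logarithmic scheme and $s$ a local section of $\ov\cM_T^\gp$. Let $\cA_{T,s}$ be the invertible module generated by symbols $e_m$, for local sections $m$ of $\cM_T^\gp$ above $s$, with the relations $e_{cm}=ce_m$ for $c\in\cO_T^*$. The rule $e_me_{m'}=e_{mm'}$ makes these modules into an $\ov\cM_T^\gp$-indexed algebra $\cA_T$, in which every $e_m$ is invertible. A morphism $h$ of logarithmic schemes acts by $h^*(ce_m)=h^*(c)e_{h^*m}$.

From now on $\cI=\ov\cM_X^\gp$, which is the sheaf denoted by $\mu_X$ in \cite{F3}. The algebra $\cA=\cA_X$ has the connection
$$
\nabla:\cA\to\cA\otimes_{\cO_X}\omega^1_{X/S},\qquad\nabla(ce_m)=e_m\otimes(dc+c\dlog m).
$$
Its kernel $\cB=\cB_{X/S}$ is an indexed $\cO_{X'}$-algebra.
\end{parag}

\begin{parag}\label{sites}
For an fs logarithmic scheme $T$ of characteristic $p$, let $\uT\to T$ be the nil-immersion defined by the ideal of functions $c$ with $c^p=0$. We treat the two Oyama sites together, by letting $(\cE,Y,T^\circ)$ stand for either
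$$
\big(\uE(X/\fS),\,X,\,\uT\big)\qquad\text{or}\qquad\big(\cE(X'/\fS),\,X',\,T\big).
$$
An object of $\cE$ is a triple $\bT=(U,\fT,u)$, where $U$ is étale over $Y$, $\fT$ is an fs logarithmic $p$-adic formal scheme log flat over $\fS$, and $u:T^\circ\to U$ is an affine $S$-morphism. By \ref{facts} (5), $\fT$ is flat over $\Z_p$. A morphism $\bT_1\to\bT_2$ consists of an $\fS$-morphism between the formal schemes and a $Y$-morphism $U_1\to U_2$, compatible with $u_1$ and $u_2$.

For $V$ étale over $U$, the scheme $T^\circ\times_UV$ extends uniquely to an étale formal scheme over $\fT$, and this gives an object $\bT_V$ over $\bT$. The coverings of $\bT$ are the families $(\bT_{V_i}\to\bT)$ for étale coverings $(V_i\to U)$. The site is ringed by $\bT\mapsto\Gamma(T,\cO_T)$, and its sheaf of indices is $\bT\mapsto\cI(U)$. We write $\cO_\bT=u_*\cO_T$, a sheaf of rings on $U_{\text{ét}}$.
\end{parag}

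\begin{parag}\label{crystals}
An indexed module $\cF$ on $\cE$ has a \emph{value} $\cF_\bT:(V,s)\mapsto\cF(\bT_V,s)$ on each object, which is an indexed $\cO_\bT$-module on $U_{\text{ét}}$. Each morphism $f:\bT_1\to\bT_2$ gives a transition map
$$
f^*\cF_{\bT_2}:=\cO_{\bT_1}\otimes_{\cO_{\bT_2|U_1}}\cF_{\bT_2|U_1}\longrightarrow\cF_{\bT_1}.
$$
We write $f^*x$ for $1\otimes x$ and for its image. One calls $\cF$ a \emph{crystal} if all transition maps are isomorphisms. This can be tested one index at a time, which is the formulation of (\cite{F3} 6.28). Since $\cF(\bT,s)=\cF_\bT(U,s)$, a crystal is the same as a family of values with transitive transition isomorphisms.

For a crystal of indexed algebras $\fR$, let $\Crys(\fR)$ be the category of indexed $\fR$-modules that are crystals. The coverings of $\bT_V$ all come from $V$, so taking values commutes with sheafification and hence with $\circledast$. By \ref{indexed}, a tensor product of crystals over a crystal of indexed algebras is then a crystal.
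\end{parag}

\begin{parag}\label{AB}
On $\cE(X'/\fS)$, the crystal of indexed algebras $\fB=\fB_X$ is given by
$$
\fB_\bT=\cO_\bT\otimes_{\cO_U}\cB_{|U},\qquad f^*(1\otimes b)=1\otimes b.
$$
This is the crystal glued from trivial stratifications in (\cite{F3} 7.7--7.9). On $\uE(X/\fS)$, the indexed algebra $\fA=\fA_X$ is given by
$$
\fA(\bT,s)=\Gamma(T,\cA_{T,u^*s}),
$$
where $u^*s$ is viewed as a section of $\ov\cM_{\uT}^\gp=\ov\cM_T^\gp$. To see that it is a crystal, we may localize so that $U$ is affine and $s$ comes from some $m\in\Gamma(U,\cM_U^\gp)$. By \ref{nil} (1), $u^*m$ lifts to a section $\widetilde m$ on $T$. Then $e_{\widetilde m}$ is a basis of $\fA_\bT$ in index $s$, and transition maps send such bases to bases. When $u$ is strict, $\fA_\bT=u_*\cA_T$, which is the defining property of $\fA_X$ in (\cite{F3} 6.30).
\end{parag}

\begin{parag}\label{rho}
Let $\bT=(U,\fT,u)$ be an object of $\uE(X/\fS)$. The absolute Frobenius $F_T$ factors through a morphism $\kappa:T\to\uT$. Let $\Delta_u:T\to U'$ be the $S$-morphism with $\pi\circ\Delta_u=u\circ\kappa$. Its restriction to $\uT$ is $F\circ u$. Thus
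$$
\rho:\uE(X/\fS)\to\cE(X'/\fS),\qquad(U,\fT,u)\mapsto(U',\fT,\Delta_u)
$$
is a functor compatible with $\bT\mapsto\bT_V$, with the rings and with the indices. The pullback of a crystal $\cN$ is the crystal with values $(\rho^*\cN)_\bT=\cN_{\rho\bT}$. For any $S$-morphism $h:T\to U$ extending $u$, we have $\pi\circ F\circ h=h\circ F_T=u\circ\kappa$, and so
\begin{equation}\label{Delta}
\Delta_u=F\circ h.
\end{equation}
\end{parag}

\section{Coordinates and weights}

\begin{parag}\label{small}
We call $X$ \emph{small} if it is affine and has coordinates, that is, sections $m_1,\dots,m_d\in\Gamma(X,\cM_X)$ such that the $\dlog m_i$ form a basis of $\omega^1_{X/S}$. This module is locally free and locally generated by sections $\dlog m$, so every étale $X$-scheme has an étale covering by small ones.

In this section and the next, we suppose that $X$ is small and we fix coordinates. Then $X'$ is affine, with coordinates $m_i'=\pi^*m_i$, and $F^*m_i'=m_i^p$. Applying \ref{facts} (4) and \ref{nil} (1) modulo successive powers of $p$, we choose log smooth liftings $\fX$ and $\fX'$ over $\fS$, together with liftings of the coordinates, still denoted by $m_i$ and $m_i'$. We write $(\fY,y_i)$ for $(\fX,m_i)$ or $(\fX',m_i')$, according as $Y$ is $X$ or $X'$.
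\end{parag}

\begin{lemma}\label{coordinates}
Let $\fT$ be an fs logarithmic $p$-adic formal scheme over $\fS$, not necessarily flat. Let $Z\to T$ be a nil-immersion and $u:Z\to Y$ an $S$-morphism. Then $h\mapsto(h^*y_i)_i$ is a bijection from the set of $\fS$-morphisms $h:\fT\to\fY$ extending $u$ to the set of $d$-tuples of sections of $\cM_\fT$ lifting $(u^*y_i)_i$.

These sets are nonempty if $Z$ is affine. When they are nonempty, the group of $d$-tuples $g=(g_i)$ of functions on $\fT$ that equal $1$ on $Z$ acts simply transitively on them, by
$$
(gh)^*y_i=g_i\cdot h^*y_i.
$$
\end{lemma}

\begin{proof}
By \ref{facts} (3), the coordinates define a log étale morphism $\fY_n\to\fS_n\times\Spec\Z[\N^d]$. An $\fS_n$-morphism from $\fT_n$ to its target is a $d$-tuple of sections of $\cM_{\fT_n}$. So \ref{nil} (2), applied for all $n$, gives the bijection. If $Z$ is affine, \ref{nil} (1) lifts the $u^*y_i$ successively to all the $\fT_n$. Finally, since the log structures are integral, two liftings of $u^*y_i$ differ by a unique unit, and this unit equals $1$ on $Z$.
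\end{proof}

\begin{parag}\label{action}
Let $D=\mu_p^d=\Spec\Fp[z_1,\dots,z_d]/(z_i^p-1)$. For $w\in\Fp^d$ we write $z^w=\prod_iz_i^{w_i}$. The $z^w$ form a basis of group-like elements of the Hopf algebra $\Fp[D]$. A coaction $E\to E\otimes_{\Fp}\Fp[D]$ on a sheaf is therefore the same as a grading $E=\bigoplus_wE^w$, where $E^w$ consists of the sections $x$ sent to $x\otimes z^w$. We call $w$ the \emph{weight}.

The unit section $X\to X\times D$ is a nil-immersion. By \ref{coordinates}, there is a unique $S$-morphism
$$
\sigma:X\times D\to X
$$
that is the identity on $X$ and satisfies $\sigma^*m_i=z_im_i$. By uniqueness on $X\times D\times D$, it is an action. As $\sigma$ and the projection agree on $X$, they induce the same identifications of étale sites and of sheaves $\ov\cM^\gp$. Hence $\sigma^*:\cA\to\cA\otimes_{\Fp}\Fp[D]$ is a multiplicative coaction that preserves indices, and we get a decomposition of indexed sheaves
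$$
\cA=\bigoplus_{w\in\Fp^d}\cA^w,\qquad\cA^v\cA^w\subset\cA^{v+w}.
$$

For an fs logarithmic $S$-scheme $T$, the group $D(T)$ consists of the $d$-tuples of functions that equal $1$ on $\uT$, because $z_i^p-1=(z_i-1)^p$. Given an $S$-morphism $h:T\to X$ and $z\in D(T)$, the morphism $zh$ of \ref{coordinates} is $\sigma\circ(h,z)$, since the two agree on $\uT$ and on the coordinates. Thus
\begin{equation}\label{zh}
(zh)^*a=z^w\,h^*a\qquad\text{for }a\in\cA^w.
\end{equation}
\end{parag}

\begin{proposition}\label{weights}
We have $\cA^0=\cB$, and each $\cA^w$ has a global section $e^w$ that is invertible in $\cA$.
\end{proposition}

\begin{proof}
Since $\sigma^*e_{m_i}=e_{z_im_i}=z_ie_{m_i}$, we can take $e^w=\prod_ie_{m_i}^{w_i}$, with exponents chosen in $\{0,\dots,p-1\}$.

Let $D_1\subset D$ be defined by the square of the ideal generated by the $\varepsilon_i=z_i-1$. Let $(\partial_i)$ be the basis dual to $(\dlog m_i)$. For $c\in\cO_X$ and $m\in\cM_X$, the formulas
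$$
c\mapsto c+\sum_i\partial_i(dc)\,\varepsilon_i,\qquad m\mapsto m\cdot\Big(1+\sum_i\partial_i(\dlog m)\,\varepsilon_i\Big)
$$
define an $S$-morphism $X\times D_1\to X$. It is the identity on $X$ and sends $m_i$ to $z_im_i$, so it is the restriction of $\sigma$ by \ref{coordinates}. Write $\nabla a=\sum_i\nabla_i(a)\otimes\dlog m_i$. Applying the formulas to $a=ce_m$, we find that $\sigma^*a$ restricts to $a+\sum_i\nabla_i(a)\varepsilon_i$ on $X\times D_1$. If $a$ has weight $w$, this restriction is also $z^wa=a+\sum_iw_ia\,\varepsilon_i$. So $\nabla_i$ acts on $\cA^w$ as the scalar $w_i\in\Fp$, and the kernel of $\nabla$ is $\cA^0$.
\end{proof}

\section{Crystals as equivariant modules}

\begin{parag}\label{groups}
Consider the flat commutative formal groups over $\Z_p$
$$
\fG'=\Spf\Z_p\langle t_1,\dots,t_d\rangle,\qquad
\fG=\Spf\Z_p\langle t_1,\dots,t_d\rangle[z_1,\dots,z_d]/(z_i^p-1-pt_i),
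$$
with the laws $(t_i,t_i')\mapsto t_i+t_i'+pt_it_i'$ and $(z_i,z_i')\mapsto z_iz_i'$. Let $\varpi:\fG\to\fG'$ be the homomorphism $(z,t)\mapsto t$. The special fibers are
\begin{equation}\label{split}
G'=\Ga^d,\qquad G=D\times G',
\end{equation}
and $\varpi$ reduces to the second projection.

Let $\fT$ be flat over $\Z_p$. Then $t\mapsto1+pt$ identifies $\fG'(\fT)$ with the group of $d$-tuples of functions on $\fT$ that equal $1$ on $T$. A function equals $1$ on $\uT$ if and only if its $p$th power equals $1$ on $T$. Hence $(z,t)\mapsto z$ identifies $\fG(\fT)$ with the group of $d$-tuples of functions that equal $1$ on $\uT$. Under these identifications, $\varpi$ is the $p$th power map.
\end{parag}

\begin{parag}\label{torsor}
Return to the notation of \ref{sites}. Let $\fH$ be $\fG$ if $Y=X$ and $\fG'$ if $Y=X'$. Let $H$ be its special fiber and $\Lambda=\Fp[H]$. For $r\ge0$, give $\fY\times\fH^r$ the log structure induced from $\fY$. It is log flat over $\fS$ by \ref{facts} (5). Together with the projection to $Y$, it defines an object $\bY^{(r)}$ of $\cE$, whose ring is $\cO_Y\otimes_{\Fp}\Lambda^{\otimes r}$. We put $\bY=\bY^{(0)}$, and write $\bX$ or $\bX'$ for this object in the two cases.

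A morphism $\bT\to\bY$ is an $\fS$-morphism $\fT\to\fY$ extending $T^\circ\to U\to Y$. By \ref{coordinates} and \ref{groups}, \emph{the set $\Hom(\bT,\bY)$ is nonempty when $U$ is affine, and $\fH(\fT)$ acts simply transitively on it when it is nonempty}. This action is functorial in $\bT$. A point $g\in\fH(\fT)$ gives a homomorphism $g^*:\Lambda\to\Gamma(T,\cO_T)$.
\end{parag}

\begin{parag}\label{coaction}
By an \emph{$H$-action} on an indexed sheaf $E$ of $\Fp$-vector spaces on $Y_{\text{ét}}$ we mean a counital and coassociative morphism of indexed sheaves $\gamma:E\to E\otimes_{\Fp}\Lambda$.

Let $\cF$ be a crystal and $E=\cF_\bY$. Let $\pr:\bY^{(1)}\to\bY$ and $g_0\in\fH(\fY\times\fH)$ be given by the two projections. The transition map of $\pr$ identifies $\cF_{\bY^{(1)}}$ with $E\otimes_{\Fp}\Lambda$, and we set
$$
\gamma=(g_0\,\pr)^*:E\to E\otimes_{\Fp}\Lambda.
$$
Any $h:\bT\to\bY$ and $g\in\fH(\fT)$ define a morphism $(h,g):\bT\to\bY^{(1)}$, whose composites with $\pr$ and $g_0\,\pr$ are $h$ and $gh$. So, writing locally $\gamma(x)=\sum_jx_j\otimes\lambda_j$, we have
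\begin{equation}\label{taylor}
(gh)^*x=\sum_jg^*(\lambda_j)\,h^*x_j\qquad\text{in }\cF_\bT.
\end{equation}
Taking $\bT=\bY$ and $g=1$ shows that $\gamma$ is counital. Taking $\bT=\bY^{(2)}$, with its projections $h,g_1,g_2$, and expanding both sides of $(g_1(g_2h))^*x=((g_1g_2)h)^*x$ shows that $\gamma$ is coassociative.

Transition maps respect products. So if $\fR$ is a crystal of indexed algebras, $R=\fR_\bY$, and $\cF$ is in $\Crys(\fR)$, then
\begin{equation}\label{mult}
\gamma(ax)=\gamma(a)\gamma(x)\qquad\text{for }a\in R,\ x\in E.
\end{equation}
An indexed $R$-module with an $H$-action satisfying \eqref{mult} is called \emph{$H$-equivariant}.
\end{parag}

\begin{proposition}\label{equivariant}
The functor $\cF\mapsto(\cF_\bY,\gamma)$ is an equivalence from $\Crys(\fR)$ to the category of $H$-equivariant indexed $R$-modules.
\end{proposition}

\begin{proof}
Let $(E,\gamma)$ be an equivariant module. For $h:\bT\to\bY$, the pullback $h^*E$ is an indexed module over $h^*R=\fR_\bT$. Any other morphism $h':\bT\to\bY$ equals $gh$ for a unique $g\in\fH(\fT)$. We define
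$$
\theta_{h,h'}:h'^*E\to h^*E,\qquad h'^*x\mapsto\sum_jg^*(\lambda_j)\,h^*x_j .
$$
This map is well defined and $\fR_\bT$-linear, by \eqref{mult} and by \eqref{taylor} applied to $\fR$. The counit and coassociativity axioms give $\theta_{h,h}=\mathrm{Id}$ and $\theta_{h,h'}\theta_{h',h''}=\theta_{h,h''}$. The $\theta_{h,h'}$ thus identify all the modules $h^*E$ with a single module $\cF_\bT$.

These identifications commute with pullback. So we obtain transitive isomorphisms $f^*\cF_{\bT_2}\to\cF_{\bT_1}$ for all $f:\bT_1\to\bT_2$ such that $\bT_2$ maps to $\bY$. For an arbitrary object $\bT$, the modules $\cF_{\bT_V}$ are defined for all affine open $V\subset U$. They glue to a module $\cF_\bT$, and the transition isomorphisms glue as well. We have constructed an object $\cF$ of $\Crys(\fR)$, functorially in $E$.

Its value on $\bY$ is $E$, and taking $h=\pr$ and $g=g_0$ shows that its action is $\gamma$. Conversely, if $(E,\gamma)$ comes from a crystal $\cF'$, then \eqref{taylor} says that the transition isomorphisms $h^*E\to\cF'_\bT$ are compatible with the $\theta_{h,h'}$. They therefore define a natural isomorphism $\cF\to\cF'$.
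\end{proof}

\begin{parag}\label{dictionary}
We apply \ref{equivariant} to $\fB$ and $\fA$. The action of $G'$ on $\fB_{\bX'}=\cB$ is trivial, by the definition of the transition maps of $\fB$. On $\fX\times\fG$, the morphism $g_0\,\pr$ reduces modulo $p$ to $z\,\pr$. By \eqref{zh}, the action of $G$ on $\fA_\bX=\cA$ is then
\begin{equation}\label{gammaA}
\gamma(a)=a\otimes z^w\qquad\text{for }a\in\cA^w.
\end{equation}
In particular the factor $G'$ of $G$ acts trivially on $\cA$. By \eqref{split}, a $G$-action is a pair of commuting actions of $D$ and $G'$, that is, a grading by weights and a $G'$-action that preserves it. We obtain the following descriptions.
\begin{enumerate}
\item $\Crys(\fB)$ is equivalent to the category of indexed $\cB$-modules $N$ with a $\cB$-linear $G'$-action.
\item $\Crys(\fA)$ is equivalent to the category of indexed $\cA$-modules $E=\bigoplus_wE^w$, graded so that $\cA^vE^w\subset E^{v+w}$, with an $\cA$-linear $G'$-action that preserves the grading.
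\end{enumerate}
\end{parag}

\section{The indexed logarithmic Cartier transform}

\begin{parag}\label{transform}
We no longer suppose that $X$ is small. Let $\bT=(U,\fT,u)$ be an object of $\uE(X/\fS)$ with $U$ small. By \ref{coordinates} applied to $U$, the morphism $u$ extends to an $S$-morphism $h:T\to U$. By \eqref{Delta}, there is a morphism of indexed algebras
$$
\beta_\bT:\fB_{\rho\bT}=\cO_\bT\otimes_{\cO_{U'}}\cB_{|U'}\to\fA_\bT,\qquad c\otimes b\mapsto c\,h^*b.
$$
Every other extension of $u$ has the form $zh$ with $z\in D(T)$. Since $\cB=\cA^0$, formula \eqref{zh} shows that $\beta_\bT$ is independent of $h$. The maps $\beta_\bT$ are therefore compatible with transition maps, and they glue to a morphism $\beta:\rho^*\fB\to\fA$.

When $\fT$ is a log smooth lifting of $U$, we can take $h=\mathrm{Id}$, and $\beta_\bT$ is the multiplication map $\cO_U\otimes_{\cO_{U'}}\cB_{|U'}\to\cA_{|U}$. This is how the morphism is specified in (\cite{F3} 7.19). The indexed Cartier transform (\cite{F3} 7.20) is the functor
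$$
C^{-1}:\Crys(\fB)\to\Crys(\fA),\qquad\cN\mapsto\fA\circledast_{\rho^*\fB}\rho^*\cN .
$$
\end{parag}

\begin{proposition}\label{formula}
Suppose that $X$ is small. Under the equivalences of \ref{dictionary}, the functor $C^{-1}$ becomes
$$
N\longmapsto\cA\circledast_\cB N,
$$
where the grading comes from $\cA$ and the $G'$-action comes from $N$.
\end{proposition}

\begin{proof}
By \ref{coordinates}, $F$ has a unique lifting $\phi:\fX\to\fX'$ over $\fS$ with $\phi^*m_i'=m_i^p$. By \eqref{Delta}, we have $\rho\bX=(X',\fX,F)$, so $\phi$ defines a morphism $\rho\bX\to\bX'$. Let $\cN$ be in $\Crys(\fB)$ and $N=\cN_{\bX'}$. The transition map of $\phi$ identifies $(\rho^*\cN)_\bX$ with $\cO_X\otimes_{\cO_{X'}}N$. Since $\beta_\bX$ is the multiplication map,
$$
(C^{-1}\cN)_\bX=\cA\circledast_{\cO_X\otimes_{\cO_{X'}}\cB}\big(\cO_X\otimes_{\cO_{X'}}N\big)=\cA\circledast_\cB N.
$$
To compute the action, consider $\pr:\bX^{(1)}\to\bX$ and $g_0=(z,t)$ as in \ref{coaction}. The two morphisms $\rho\bX^{(1)}\to\bX'$ given by
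$$
\phi\circ\rho(g_0\,\pr)\qquad\text{and}\qquad\varpi(g_0)\cdot\big(\phi\circ\rho(\pr)\big)
$$
both send $m_i'$ to $z_i^pm_i^p$, so they are equal by \ref{coordinates}. Let $n$ be a local section of $N$, with $\gamma(n)=\sum_jn_j\otimes\lambda_j$ and $\lambda_j\in\Fp[t_1,\dots,t_d]$. Formula \eqref{taylor} for $\cN$ gives
$$
(g_0\,\pr)^*\phi^*n=\sum_j\lambda_j\,\pr^*\phi^*n_j\qquad\text{in }(\rho^*\cN)_{\bX^{(1)}}.
$$
Combining this with \eqref{gammaA}, we get, for $a\in\cA^w$,
\begin{equation}\label{final}
\gamma(a\otimes n)=\sum_j(a\otimes n_j)\otimes z^w\lambda_j .
\end{equation}
This is the asserted grading and $G'$-action.
\end{proof}

\begin{remark}
Formula \eqref{final} contains the familiar local formula for the transform. Let $\vartheta_i(n)$ be the coefficient of $t_i$ in $\gamma(n)$, so that the $\vartheta_i$ are the components of the Higgs field. Evaluating at the point $z_i=1+\varepsilon_i$, $t_i=\varepsilon_i$ of $\fG$, where $\varepsilon_i\varepsilon_j=0$ for all $i,j$, gives the connection $\nabla_i(a\otimes n)=\nabla_i(a)\otimes n+a\otimes\vartheta_i(n)$. This remark is not used in the proof.
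\end{remark}

\begin{proposition}\label{local}
If $X$ is small, then $C^{-1}$ is an equivalence. Under the equivalences of \ref{dictionary}, a quasi-inverse is $E\mapsto E^0$.
\end{proposition}

\begin{proof}
Let $N$ and $E$ be as in \ref{dictionary} (1) and (2). Since $\cA^0=\cB$, the sheaf $E^0$ is an indexed $\cB$-module with a $\cB$-linear $G'$-action. By \ref{formula}, the natural maps
$$
N\to(\cA\circledast_\cB N)^0,\quad n\mapsto1\otimes n,\qquad\qquad
\cA\circledast_\cB E^0\to E,\quad a\otimes x\mapsto ax
$$
are morphisms in the respective categories. The first is an isomorphism because its target is $\cA^0\circledast_\cB N=N$. In weight $w$, the second is the map $\cA^w\circledast_\cB E^0\to E^w$. The inverse of the section $e^w$ of \ref{weights} has weight $-w$, so we can define a map in the other direction by
$$
y\longmapsto e^w\otimes(e^w)^{-1}y.
$$
It is clearly a right inverse. It is also a left inverse: for $a\in\cA^w$ and $x\in E^0$, the section $(e^w)^{-1}a$ lies in $\cB$, and so $e^w\otimes(e^w)^{-1}ax=a\otimes x$.
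\end{proof}

\begin{theorem}\label{main}
For every $X\to S$ as in Theorem \ref{intromain}, the functor $C^{-1}:\Crys(\fB_X)\to\Crys(\fA_X)$ is an equivalence of categories.
\end{theorem}

\begin{proof}
Let $U$ vary among the étale $X$-schemes. The definitions of $\fA$, $\fB$, $\rho$ and $\beta$ commute with étale restriction, so the functors $C^{-1}:\Crys(\fB_U)\to\Crys(\fA_U)$ form a morphism of fibered categories over the étale site of $X$.

Both fibered categories are stacks. Indeed, suppose given crystals with gluing data on an étale covering $(U_i\to U)$, and an object $\bT=(V,\fT,v)$ of the site of $U$. Their values on the objects $\bT_{V\times_UU_i}$ are sheaves with gluing data, so they glue to a value on $\bT$. Module structures, transition maps and morphisms glue in the same way, and being a crystal is a local condition. The same applies to the site of $U'$.

By \ref{local}, our morphism of stacks is an equivalence over every small $U$. Every étale $X$-scheme is covered by small ones. The morphism therefore induces isomorphisms on sheaves of homomorphisms and is locally essentially surjective, so it is an equivalence.
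\end{proof}

\end{document}
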